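\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the Optimality of Forney's Exponent\\ for Gaussian ARQ Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best error exponent of the additive white Gaussian noise channel when the only feedback is an ACK/NACK bit after each round, with or without a deadline. We prove a converse for all codes. It shows that Forney's exponent is optimal up to a factor $1+O(\eta^3\ln^6(1/\eta))$, where $\eta$ is the gap to capacity and the constant does not depend on the signal-to-noise ratio. This determines the first three terms of the ARQ reliability function at capacity. We also show that four rounds attain Forney's exponent at every rate and signal-to-noise ratio.
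\end{abstract}

\section{Introduction}
With full output feedback, the best error exponent of variable-length codes on a discrete memoryless channel has been known since Burnashev \cite{Bur}. When the receiver returns only an ACK or a NACK, the benchmark is still the exponent $E_F(R)$ that Forney obtained by erasing unreliable blocks \cite{For}. Gopala, Nam and El Gamal \cite{GNE} added a deadline of $L$ rounds. They showed that incremental redundancy retains $E_F(R)$ once $L$ is large enough, and they found numerically that $L=4$ suffices on one Gaussian channel. Such results measure a scheme against $E_F(R)$. They leave open whether some other code can beat it.

Forney's achievability bounds were refined in \cite{TG,Barg}. The matching converses that we know of concern particular signal sets \cite{Vit}, averages over random ensembles \cite{SBM,HT,GMS}, or rate zero \cite{Tel}. The bounds of \cite{Bur,NZ} apply to every code, but they hold even with full feedback and so do not reflect the restriction to ACK/NACK.

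We give a converse for all ARQ codes on the Gaussian channel. Let $A$ be the signal-to-noise ratio, $C$ the capacity and $\eta=C-R$. For every deadline $L\ge4$, and also with no deadline, we show that the best exponent is
\begin{equation}\label{expansion}
E(R,L)=\eta+\Big(1+\frac1{2A}\Big)\eta^2+\Big(\frac23+\frac1A+\frac1{2A^2}\Big)\eta^3+O\Big(\eta^4\ln^6\frac1\eta\Big).
\end{equation}
All three coefficients are those of $E_F(R)$. At low signal-to-noise ratio the same converse covers all but a vanishing fraction of the rates below capacity. We do not prove that $E(R,L)=E_F(R)$ exactly at any positive rate below $C$.

Undetected errors are governed by the codeword that is second closest to a typical received word. Without noise, locating this codeword is the minimum distance problem, where the Gilbert--Varshamov bound is not known to be tight. We show that with noise the random coding answer is nearly tight. The proof has four parts.
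\begin{enumerate}
\item We pass to the codewords near a suitable direction, as in Elias's bound \cite{SGB}.
\item We use positive definiteness to find many neighbors of one codeword. This goes back to \cite{Sid,KL} and was applied to ordinary error exponents in \cite{ABL}. See \cite{AG} for a recent view of such bounds.
\item We show that these neighbors point in nearly orthogonal directions. This is the main new step (Lemma~\ref{spread}). It bounds a count of triples by counts of pairs.
\item We show that the noise then approaches one of the neighbors about as closely as it would approach independent points. Here we adapt the replica coupling argument of spin glass theory \cite{GT,Tal}.
\end{enumerate}

Section~\ref{model} describes the channel and Forney's exponent. Section~\ref{sphere} proves the geometric estimate. The achievability theorem and the converse are in Section~\ref{deadline}. Section~\ref{examples} specializes them to three regimes, and Section~\ref{conc} lists what remains open.

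\section{The Gaussian ARQ Channel}\label{model}
The channel is $Y_i=x_i+Z_i$ with independent standard Gaussian noise, and $C=\frac12\ln(1+A)$. An ARQ code has $M$ equiprobable messages, a round length $N$ and a deadline $L\in\{1,2,\dots,\infty\}$. Each message is assigned a real sequence whose first $jN$ symbols have energy at most $jNA$, for every $j$. After each round the receiver decides, from everything received so far, whether to stop and decode. It must stop by round $L$. Encoder and receiver are deterministic.

Let $\tau$ be the number of channel uses, $\bar\tau=\E\tau$, and $P_e$ the average error probability. We impose no other relation between $N$ and $\bar\tau$, so codes that may stop after any symbol are included.

\begin{definition}
$E(R,L)$ is the supremum of $\limsup(-\ln P_e)/\bar\tau$ over sequences of ARQ codes with deadline $L$, $\bar\tau\to\infty$ and $\liminf(\ln M)/\bar\tau\ge R$.
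\end{definition}

Put $S=\sqrt{A(1+A)}$ and $c(R)=\sqrt{1-e^{-2R}}$, so that $Sc(C)=A$. For equal-energy codes, Forney's exponent takes the form
\begin{equation}\label{EF}
E_F(R)=A-S\,c(R),\qquad 0<R<C.
\end{equation}
Its achievability is rederived in Theorem~\ref{ach}.

Throughout, $K$ denotes an absolute constant that may change from line to line, and $g$ is a standard Gaussian vector. In Sections~\ref{sphere} and~\ref{deadline}, $o(\cdot)$ and $O(\cdot)$ refer to growing dimension with all other parameters fixed, unless stated otherwise, and are uniform over codes. We use Gaussian concentration in the form
\[
\Pr\{F(g)\ge\E F(g)+t\}\le e^{-t^2/(2\lambda^2)}\qquad\text{for $\lambda$-Lipschitz } F.
\]

\section{The Second Closest Codeword}\label{sphere}
In this section a code $\cC$ is a family of $M$ unit vectors in $\R^n$, with repetitions allowed, and $x\ne X$ means that the indices differ. Given $X\in\cC$, we write $x_\perp$ for the component of $x$ orthogonal to $X$.

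\subsection{A Gaussian Maximum}
The first lemma is a Sudakov-type bound with the sharp leading constant.

\begin{lemma}\label{sud}
Let $v_i$ be finitely many unit vectors, and let $\pi$ be a probability vector with all $\pi_i\le e^{-B/2}$, where $B\ge0$. Suppose that $P\ge0$ and
$\sum_{i\ne j}\pi_i\pi_je^{2B\,v_i\cdot v_j}\le e^P$. Then
\[
\E\max_i g\cdot v_i\ \ge\ \sqrt{(B-6P)_+}-K\sqrt{\ln(B+2)}.
\]
\end{lemma}
\begin{proof}
The left side is nonnegative, so assume $B\ge\max(2,6P)$. Put $h_i=g\cdot v_i$ and $r_{ij}=v_i\cdot v_j$. For $0\le y\le B$ let
\[
\Xi=\sum_i\pi_ie^{\sqrt y\,h_i-y/2},\qquad \Phi(y)=-\E\ln\Xi .
\]
Let $\langle\cdot\rangle$ denote the average over indices $i,j$ drawn independently with probabilities proportional to the terms of $\Xi$, and let $\chi(y)=\E\langle\one\{i=j\}\rangle$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E\langle h_i\rangle=\sqrt y\,(1-\E\langle r_{ij}\rangle),\qquad \Phi'(y)=\tfrac12\E\langle r_{ij}\rangle .
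\end{equation}
The variable $V=\sum_{i\ne j}\pi_i\pi_je^{\sqrt y(h_i+h_j)-y+Br_{ij}}$ has mean
$\sum_{i\ne j}\pi_i\pi_je^{(y+B)r_{ij}}\le1+e^P$. Since $\E\,\Xi=1$, Jensen's inequality gives
\[
B\,\E\langle r_{ij}\one\{i\ne j\}\rangle\le\E\ln\Big(1+\frac V{\Xi^2}\Big)\le2\E\ln(\Xi+\sqrt V)+2\Phi\le P+2+2\Phi .
\]

We have $\chi(0)\le e^{-B/2}<1/B$. Let $y^*$ be the first point at which $\chi=1/B$, or $y^*=B$ if there is none. On $[0,y^*]$ we get $2\Phi'=\E\langle r_{ij}\rangle\le(P+3+2\Phi)/B$. Gr\"onwall's inequality then yields
\[
\Phi\le P+3,\qquad \E\langle r_{ij}\rangle\le3(P+3)/B .
\]

If $y^*=B$, then (\ref{ibp}) gives $\E\max h_i\ge\sqrt B-3(P+3)/\sqrt B$, which suffices.

Otherwise take $y=y^*$. With probability at least $1/(2B)$, some term of $\Xi$ is at least $\Xi/(2B)$. On this event
\[
F:=\sqrt y\max_ih_i-\ln\Xi\ \ge\ \tfrac12(B+y)-\ln2B .
\]
Since $F$ is $2\sqrt y$-Lipschitz, $\E F$ is at least the right side minus $\sqrt{8y\ln2B}$. Also $\E F=\sqrt y\,\E\max h_i+\Phi(y)$. Hence
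\[
\E\max_ih_i\ge\frac{(B-2\ln2B-2P-6)+y}{2\sqrt y}-\sqrt{8\ln2B}.
\]
The arithmetic--geometric mean inequality finishes the proof when the bracket is nonnegative. When it is negative, the claim is trivial.
\end{proof}

\subsection{The Neighbors of a Codeword Are Spread Out}
Let $U_d$ be one coordinate of a uniform point on the unit sphere of $\R^d$. Its density is proportional to $(1-u^2)^{(d-3)/2}$. Let $p^d_l$ be the monic orthogonal (Gegenbauer) polynomials of this density. Let $H_l(x)$ be the orthogonal projection of $x^{\otimes l}$ onto the traceless symmetric tensors. We use three standard facts \cite[Ch.~1 and App.~B]{DX}.
\begin{itemize}
\item[(H1)] For $x,y\in\R^d$, $H_l(x)\cdot H_l(y)=|x|^l|y|^l\,p_l^d(\cos\angle(x,y))$. The zeros of $p^d_l$ lie in $[-2\sqrt{l/d},2\sqrt{l/d}]$, because the $j$th recurrence coefficient is at most $j/d$.
\item[(H2)] By Rodrigues' formula, every polynomial $f$ equals $\sum_l\frac1{l!}\E f^{(l)}(U_{d+2l})\,p^d_l$.
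\item[(H3)] Let $X,x\in\R^n$ be unit vectors and $T$ a traceless symmetric tensor of order $i$ on $X^\perp$. Then
\[
p_l^{n+2i}(X\cdot x)\,(T\cdot x^{\otimes i})=(X^{\otimes l}\otimes T)\cdot H_{l+i}(x).
\]
Indeed, both sides are the harmonic component of degree $l+i$ of $(X\cdot x)^l(T\cdot x^{\otimes i})$.
\end{itemize}

Fix $0<q\le1/100$, and put $b=8q$ and $I(m,d)=\E(b+U_d)^m$. Note that $I(m,d)\ge b^m$ and that $I$ is nonincreasing in $d$. For even $k$ define the nonnegative weights
\[
\omega_X(x)=\frac{(b+X\cdot x)^k}{M\,I(k,n)},\qquad W(X)=\sum_{x\in\cC}\omega_X(x),\qquad \cE(k)=\E_XW(X),
\]
where $X$ is uniform on $\cC$. Also put
\[
T_i(X)=\Big|\sum_{x\in\cC}\omega_X(x)H_i(x_\perp)\Big|,
\]
with $H_i$ taken in the space $X^\perp$. The quantity $T_i(X)$ measures how strongly the weighted neighbors of $X$ cluster. The next lemma shows that clustering forces $\cE$ to grow with $k$.

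\begin{lemma}\label{spread}
Let $k$ and $D$ be even, with $0<D\le k$ and $k+D\le10q^2n$. Then $\cE(k)\ge1$, and for $1\le i\le D/2$,
\[
\E_XT_i(X)\le e^{o(n)}\Big(\frac{6bi}D\Big)^{i/2}\sqrt{\cE(k)\,\cE(k+D)} .
\]
\end{lemma}
\begin{proof}
Put $\mu_l=\E_XH_l(X)$ and $e_l(k)=\binom kl I(k-l,n+2l)/I(k,n)$. By (H1) and (H2),
\begin{equation}\label{kernel}
\frac{(b+x\cdot y)^k}{I(k,n)}=\sum_{l=0}^ke_l(k)\,H_l(x)\cdot H_l(y),\qquad \cE(k)=\sum_{l=0}^ke_l(k)|\mu_l|^2 .
\end{equation}
The term $l=0$ gives $\cE(k)\ge1$.

For each $X$ choose a unit traceless tensor $T_X$ on $X^\perp$ with
$T_i(X)=\sum_x\omega_X(x)\,T_X\cdot x^{\otimes i}$. Expand $(b+u)^k$ by (H2) in dimension $n+2i$, and apply (H3). This gives
\[
T_i(X)=\sum_l\tilde e_l\,(X^{\otimes l}\otimes T_X)\cdot\mu_{l+i},\qquad
\tilde e_l=\binom kl\frac{I(k-l,n+2i+2l)}{I(k,n)}\le e_l(k).
\]
Since $\mu_{l+i}$ is traceless, we may replace $X^{\otimes l}$ by $H_l(X)$. Average over $X$ and use the Cauchy--Schwarz inequality:
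\begin{equation}\label{cs}
(\E_XT_i(X))^2\le\Big(\sum_le_l(k)\big|\E_X[H_l(X)\otimes T_X]\big|^2\Big)\Big(\sum_le_l(k)|\mu_{l+i}|^2\Big).
\end{equation}
Let $X'$ be an independent copy of $X$. By (\ref{kernel}), the first factor equals
\[
\E\big[(b+X\cdot X')^k\,T_X\cdot T_{X'}\big]/I(k,n).
\]
This is at most $\cE(k)$, because $k$ is even. To bound the second factor by means of (\ref{kernel}), it suffices to show that for $0\le l\le k$,
\begin{equation}\label{coef}
e_l(k)\le e^{o(n)}(6bi/D)^i\,e_{l+i}(k+D).
\end{equation}

For the binomial coefficients we have
\begin{equation}\label{binom}
\binom{k+D}{l+i}\ge\binom{k+D/2}l\binom{D/2}i\ge\binom kl\,e^{Dl/(3k)}\Big(\frac D{2i}\Big)^i ,
\end{equation}
since $\ln(1+D/2k)\ge D/3k$.

For the moments, symmetry of $U_d$ gives $\frac b{1+b}\E(b+|U_d|)^m\le I(m,d)\le\E(b+|U_d|)^m$. Hence, for $m\le10q^2n$ and $n\le d\le2n$, Laplace's method gives
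\begin{equation}\label{J}
\begin{gathered}
\ln I(m,d)=J(m,d)+O(\ln n),\\
J(m,d)=\max_{0\le y<1}\Big\{m\ln(b+y)+\frac d2\ln(1-y^2)\Big\}.
\end{gathered}
\end{equation}
The maximizer solves $y(b+y)/(1-y^2)=m/d$. It is therefore a $(1/b)$-Lipschitz function of $m/d$, and it is at most $b$. At this point $\partial_mJ=\ln(b+y)$ and $\partial_dJ=\frac12\ln(1-y^2)$. It follows that
\[
J(k+D-l-i,\,n+2l+2i)\ge J(k+D-l,\,n+2l)-i\ln(3b).
\]
For $k\le m\le k+D$ we also have $\frac mn-\frac{m-l}{n+2l}\le\frac{2l}n$. Integrating $\partial_mJ$ over this range gives
\[
J(k+D-l,n+2l)-J(k-l,n+2l)\ge J(k+D,n)-J(k,n)-\frac{2Dl}{nb^2}.
\]
Since $nb^2\ge6k$, the last term is absorbed by the factor $e^{Dl/(3k)}$ in (\ref{binom}). Combining the last two displays with (\ref{binom}) and (\ref{J}) proves (\ref{coef}).
\end{proof}

\subsection{The Main Estimate}
\begin{theorem}\label{core}
There are absolute constants $q_*>0$ and $K$ with the following property. Let $0<q\le q_*$, $\ell=\ln(1/q)$, $30q^2\ell\le a^2\le50q^2\ell$ and $\sigma^2=a^2-q^2$. Then every code in $\R^n$ with at least $e^{na^2/2}$ members contains an $X$ such that
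\[
\E\max_{x\ne X}\Big\{q\,X\cdot x+\frac\sigma{\sqrt n}\,g\cdot x_\perp\Big\}\ \ge\ a^2-Kq^4\ell^6-o(1).
\]
\end{theorem}

For a typical member of a random code of this size, the left side is at most $a^2+o(1)$. So the theorem says that no code does noticeably better than a random one.

\begin{proof}
We take $q_*$ small enough for all the estimates below. Discard codewords until $M=\lceil e^{na^2/2}\rceil$, and put $\rho=a^2/q$, so that $b\le\rho$. If two distinct codewords have inner product at least $\rho$, the claim is immediate. So assume that all such inner products are below $\rho$.

\medskip\noindent\emph{Step 1: choosing the degree.}
Let $k_0$ and $D$ be the least even integers above $9q^2n$ and $80na^4/q$, respectively. For $0\le j\le\lceil16\ell\rceil$ put $k_j=k_0+jD$ and $\Gamma_j=\frac1n\ln\cE(k_j)$. Then $D\le k_0$ and
\[
0\le k_j/n-9q^2\le Kq^3\ell^3\le q^2 .
\]
Since $(1+b)/b\le1/q$, we have $0\le\Gamma_j\le10q^2\ell\le1$.

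If $\Gamma_{j+1}>\frac43\Gamma_j+q^4$ held for every $j$, the last $\Gamma_j$ would exceed $q^4(4/3)^{16\ell-1}>1$. We can therefore fix $j$ with
\begin{equation}\label{plateau}
\Gamma_{j+1}-\Gamma_j\le\tfrac13\Gamma_j+q^4 .
\end{equation}
Write $k=k_j$, $\Gamma=\Gamma_j$ and $\lambda=k/n$.

\medskip\noindent\emph{Step 2: choosing the codeword.}
Let $W^+(X)$ be the part of $W(X)$ that comes from $x\ne X$ with $X\cdot x\ge-b$. We first show that the remaining terms do not dominate.

The term $x=X$ is at most $q^{-k}/M=o(1)$. For the negative terms, let $t=X\cdot X'$. Then $\E t^{k+1}=|\E X^{\otimes(k+1)}|^2\ge0$, and $k+1$ is odd. Hence
\[
\E[(b+t)^k;\,t<-b]\le\tfrac1b\E[|t|^{k+1};\,t<0]\le\tfrac1b\E[(b+t)^k;\,t>0].
\]
As $\cE(k)\ge1$, it follows that $\E_XW^+(X)\ge\frac b2\cE(k)$ for large $n$.

Let $\beta_i$ be the bound in Lemma~\ref{spread}. By averaging, some $X$ satisfies
\begin{equation}\label{choice}
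W^+(X)\ge\frac b8\Big(\cE(k)+W(X)+\frac{\cE(k)}D\sum_{i=1}^{D/2}\frac{T_i(X)}{\beta_i}\Big).
\end{equation}
Fix this $X$, and cut $[-b,\rho]$ into $n$ equal intervals. For one of them, the set $\cS$ of $x\ne X$ with $X\cdot x$ in that interval has weight $\omega_X(\cS)\ge W^+(X)/n$. Let $u$ be the right endpoint of the interval. Put $\pi=\omega_X/\omega_X(\cS)$ on $\cS$, and $B=-2\ln\max_{\cS}\pi$.

Clearly $B\le2\ln M=na^2+o(1)$. For a lower bound on $B$, write $u=q+9qz$, where $z>-1$. Use (\ref{choice}), and take $y=q$ in (\ref{J}). Since $b+q=9q$, we obtain
\begin{equation}\label{B}
B/n\ge\sigma^2-q^4+2\Gamma-2\lambda\ln(1+z)-o(1).
\end{equation}

\medskip\noindent\emph{Step 3: the set $\cS$ is spread out.}
For $x,x'\in\cC$ put $v=x_\perp\cdot x'_\perp$. Let $i$ be even with $2\le i\le D/2$, and put $r=2\sqrt{i/(n-1)}$. By (H1), $H_i(x_\perp)\cdot H_i(x'_\perp)$ is a product of $i$ factors $v-t$ with $|t|\le r$. Treating $|v|\ge2r$ and $|v|<2r$ separately gives
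\[
v^i\le2^iH_i(x_\perp)\cdot H_i(x'_\perp)+2(6r)^i .
\]
Sum this over all $x,x'\in\cC$ with the weights $\omega_X(x)\omega_X(x')$. The result is at most $2^iT_i(X)^2+2(6r)^iW(X)^2$. Since $v^i\ge0$, we may then restrict the left side to $\cS$. By (\ref{choice}) and (\ref{plateau}),
\begin{equation}\label{moments}
\sum_{x,x'\in\cS}\pi(x)\pi(x')\,v^i\le e^{o(n)}\Big[\Big(\frac{12bi}D\Big)^ie^{n(\Gamma/3+q^4)}+(6r)^i\Big].
\end{equation}

For distinct $x,x'\in\cS$ we have $v\le\rho+\rho^2\le2\rho$. With $\theta=3na^2$ we also have
\[
\frac{2Bv}{|x_\perp||x'_\perp|}\le\theta v_+ .
\]
Since $2e\,\theta v_+\le D/2$, the tail of the series of $\cosh(\theta v_+)$ beyond degree $D/2$ is at most $1$. Thus
\[
e^{\theta v_+}\le2+2\sum_{i\text{ even},\ i\le D/2}\frac{(\theta v)^i}{i!} .
\]
Insert (\ref{moments}) and use $i!\ge(i/e)^i$. In the first term, $12eb\theta/D\le10q^2/a^2<1$. The second term contributes at most $(Ka^2\sqrt{n/i})^i\le e^{Kna^4}$. So the unit vectors $x_\perp/|x_\perp|$, $x\in\cS$, satisfy the hypothesis of Lemma~\ref{sud} with
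\begin{equation}\label{P}
P/n=\Gamma/3+Kq^4\ell^2+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
By Lemma~\ref{sud}, the expectation in the theorem is at least
\begin{equation}\label{value}
qu+\sigma\sqrt{Q_+}-o(1),\qquad Q=(1-u^2)(B-6P)/n .
\end{equation}
The terms in $\Gamma$ cancel between (\ref{B}) and (\ref{P}). Put
\[
w=9q^2z,\qquad y=a^2-qu=\sigma^2-w,
\]
and note that $y\ge0$. Put also $\psi(z)=z-\ln(1+z)$ and $\varphi(z)=\min(z^2,|z|)$. Using $B/n\le a^2+o(1)$ and $y^2/\sigma^2=\sigma^2-2w+w^2/\sigma^2$, we get
\[
Q\ge\frac{y^2}{\sigma^2}+\Big[18q^2\psi(z)-\frac{w^2}{\sigma^2}\Big]-Kq^3\ell^3|z|-u^2a^2-Kq^4\ell^2-o(1).
\]

The bracket is at least $q^2\varphi(z)$. For $z\le8$ this holds because $\psi(z)\ge z^2/12$ and $w^2/\sigma^2\le q^2z^2/2$. For $z\ge8$ it holds because $18\psi(z)\ge13z$ and $w^2/\sigma^2\le w$.

Treating $|z|\le1$ and $z>1$ separately, and using $u\le\rho$, we also find
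\[
Kq^3\ell^3|z|\le\tfrac14q^2\varphi(z)+Kq^4\ell^6,\qquad u^2a^2\le\tfrac14q^2\varphi(z)+Kq^4\ell .
\]
Therefore
\[
Q\ge y^2/\sigma^2+\tfrac12q^2\varphi(z)-\Delta,\qquad\Delta=Kq^4\ell^6+o(1).
\]
If $z\ge1$, then $Q\ge y^2/\sigma^2$. If $z<1$, then $y\ge\sigma^2/2$, and so $\sigma\sqrt{Q_+}\ge y-\sigma^2\Delta/y\ge y-2\Delta$. In both cases (\ref{value}) is at least $qu+y-2\Delta-o(1)=a^2-2\Delta-o(1)$.
\end{proof}

\section{ARQ with a Deadline}\label{deadline}
\subsection{Incremental Redundancy ARQ}
The following theorem extends the numerical observation of \cite{GNE} to every Gaussian channel. The scheme is theirs, with equal-energy codewords and an expurgation.

\begin{theorem}\label{ach}
For all $A>0$, $0<R<C$ and $L\ge4$, we have $E(R,L)\ge E_F(R)$.
\end{theorem}
\begin{proof}
Write $c=c(R)$, and fix a small $\epsilon>0$. Give each of $M=\lceil e^{NR}\rceil$ messages four independent blocks, uniform on the sphere of radius $\sqrt{NA}$ in $\R^N$. Let $x_m$ be the first block of message $m$. After the first round, the receiver accepts $m$ if
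\[
|y|^2\le N(1+A+\epsilon),\qquad y\cdot x_m\ge N(A-\epsilon),
\]
and $\cos\angle(y,x_{m'})\le c+\epsilon$ for all $m'\ne m$. Since $c<c(C)$, at most one message is accepted when $\epsilon$ is small. The correct message is accepted with probability tending to one.

The probability of accepting a wrong message equals
\[
\E\Big[\one\{m\text{ accepted}\}\sum_{m'\ne m}e^{Y\cdot(x_{m'}-x_m)}\Big],
\]
where $m$ is the message sent. Averaged over the ensemble, it is at most $e^{N(\zeta+O(\epsilon)+o(1))}$, where
\[
\zeta=R-A+\max_{u\le c}\{Su+\tfrac12\ln(1-u^2)\}=-E_F(R).
\]
The maximum is attained at $u=c$, because the function increases up to $u=c(C)$.

If no message is accepted, the receiver requests the other three blocks and decodes by maximum likelihood. Put $c'=c(R/4)$. By concavity of $\ln(1-u^2)$, two full codewords have correlation above $c'+\epsilon$ with probability at most $e^{o(N)}(1-(c'+\epsilon)^2)^{2N}=o(1/M)$. By Markov's inequality, some code has the first-round properties above and has only $o(M)$ messages in such pairs. Remove those messages. The union--Bhattacharyya bound for the final decision is then $Me^{-NA(1-c'-\epsilon)}$, and $\bar\tau=N(1+o(1))$.

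It remains to check that $A(1-c')-R\ge E_F(R)$, that is,
\[
(S-A)c+A(c-c')\ge R .
\]
For fixed $R$ the left side increases with $A$. At the smallest admissible value $A=e^{2R}-1$ it equals
\[
(e^{2R}-1)(1-c')\ge\tfrac12(e^{2R}-1)e^{-R/2}=e^{R/2}\sinh R\ge R .
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\subsection{The Converse}
With absolute constants $\eta_0>0$ and $K$ to be fixed below, call $R\in(0,C)$ \emph{admissible} if $\eta=C-R$ satisfies
\begin{equation}\label{adm}
\eta<\eta_0,\qquad 40\eta^2\ln(1/\eta)<1-e^{-2R}.
\end{equation}
Put $\bar E(R)=E_F(R)\,\big(1+K\eta^3\ln^6(1/\eta)\big)$. For vectors $x_m\in\R^n$ with $|x_m|^2=nA$, define
\[
G_m(z)=\frac1n\max_{m'\ne m}\Big\{z\cdot(x_{m'}-x_m)-\tfrac12|x_{m'}-x_m|^2\Big\}.
\]
Thus $e^{nG_m(z)}$ is the largest likelihood ratio of a wrong codeword when $x_m+z$ is received. The function $G_m$ is $2\sqrt{A/n}$-Lipschitz.

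\begin{lemma}\label{block}
The constants $\eta_0$ and $K$ can be chosen so that the following holds for admissible $R$. Among any $e^{nR}$ or more such vectors, there is one with $\E G_m(g)\ge-\bar E(R)-o(1)$.
\end{lemma}
\begin{proof}
\emph{Parameters.} Write $c=c(R)$ and define
\[
q_0=\frac{c\,(c(C)-c)}{1-c^2},\qquad a^2=40q_0^2\ln\frac1{q_0},\qquad q=q_0+(1-q_0)a^2 .
\]
The function $c(\cdot)$ is concave, with derivative $(1-c^2)/c$. Hence $0<q_0\le\eta$. So (\ref{adm}) gives $a<c$, and for small $\eta_0$ the pair $(q,a)$ satisfies the hypotheses of Theorem~\ref{core}. Let $\sigma^2=a^2-q^2$.

Define $\gamma\in(0,1)$ by $1-\gamma^2=(1-c^2)/(1-a^2)$, so that $c^2-\gamma^2=a^2(1-\gamma^2)$. Put
\[
r=\sqrt{A(1-\gamma^2)},\qquad \kappa=\frac{\gamma\,(\sqrt{1+A}/c-\sqrt A)}{\sqrt{1-\gamma^2}},
\]
\[
\Theta=\frac{S(1-\gamma^2)}c=\frac{E_F(R)}{q_0(1-a^2)} .
\]
Direct substitution gives
\begin{equation}\label{alpha}
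r(r-\kappa\gamma)=A-S\gamma^2/c=E_F(R)+\Theta a^2=\Theta q .
\end{equation}
We also have the identity $(r-\kappa\gamma)^2+(\sqrt A\gamma+\kappa\sqrt{1-\gamma^2})^2=A+\kappa^2$. Its second square equals $\gamma^2(1+A)/c^2$. Therefore
\begin{equation}\label{beta}
r^2(1-\kappa^2)=r^2(1+A)(1-\gamma^2/c^2)-\Theta^2q^2=\Theta^2\sigma^2 .
\end{equation}
In particular $|\kappa|<1$.

\medskip\noindent\emph{Selecting a subcode.}
Let $\bar G_m(z)=\E G_m(\kappa z+\sqrt{1-\kappa^2}\,g)$. This function is $2\sqrt{A/n}$-Lipschitz, and $\E\bar G_m(g)=\E G_m(g)$. A uniform unit vector $e\perp x_m$ can be coupled with $g$ so that $\E|g-\sqrt n\,e|=O(1)$. So for large $n$, with probability at least $1/2$,
\begin{equation}\label{typ}
|\bar G_m(\sqrt n\,e)-\E G_m(g)|\le n^{-1/4}.
\end{equation}

Draw a uniform unit vector $p\in\R^n$, and let $e_m$ be the unit vector along the component of $p$ orthogonal to $x_m$. Select $m$ if $\cos\angle(p,x_m)\in[\gamma,\gamma+1/n]$ and $e_m$ satisfies (\ref{typ}). The vector $e_m$ is uniform and independent of the angle. Hence the expected number of selected indices is at least
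\[
e^{nR-o(n)}(1-\gamma^2)^{n/2}=e^{-o(n)}(1-a^2)^{-n/2},
\]
which exceeds $e^{na^2/2}$ for large $n$. Fix a $p$ that selects at least this many.

\medskip\noindent\emph{Applying Theorem~\ref{core}.}
For each selected $m$ there is a unit vector $\xi_m\perp p$ with
\[
x_m/\sqrt n=\sqrt A\,\gamma p+r\xi_m+O(1/n),\qquad e_m=\sqrt{1-\gamma^2}\,p-\gamma\xi_m+O(1/n).
\]
Restrict the maximum in $G_m$ to selected $m'$, and put $v=\xi_m\cdot\xi_{m'}$. At $z=\kappa\sqrt n\,e_m+\sqrt{1-\kappa^2}\,g$, the quantity being maximized, divided by $n$, is
\[
-r(r-\kappa\gamma)(1-v)+r\sqrt{1-\kappa^2}\;g\cdot(\xi_{m'}-v\xi_m)/\sqrt n .
\]
This holds up to an error whose maximum over $m'$ has expectation $o(1)$. By (\ref{alpha}) and (\ref{beta}),
\[
\bar G_m(\sqrt n\,e_m)\ge-\Theta q+\Theta\,\E\max_{m'}\Big\{qv+\frac\sigma{\sqrt n}\,g\cdot(\xi_{m'}-v\xi_m)\Big\}-o(1).
\]
Apply Theorem~\ref{core} to the vectors $\xi_m$ in $p^\perp$. By (\ref{alpha}), for some selected $m$ the right side is at least
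\[
-E_F(R)-K\Theta q^4\ln^6(1/q)-o(1).
\]
Finally, $\Theta\le2E_F(R)/q_0$, $q\le2q_0$ and $q_0\le\eta$. The claim now follows from (\ref{typ}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There are absolute constants $\eta_0>0$ and $K$ such that, for every $A>0$, every $R$ satisfying (\ref{adm}) and every $L\le\infty$,
\[
E(R,L)\le E_F(R)\Big(1+K\eta^3\ln^6\frac1\eta\Big).
\]
\end{theorem}
\begin{proof}
Take a sequence of ARQ codes as in the definition of $E(R,L)$. We may assume $P_e\to0$. Fix $\epsilon\in(0,1/2)$ so small that $R'=R/(1+2\epsilon)$ is admissible.

Let $n=\lfloor(1+\epsilon)\bar\tau\rfloor+1$, and let $n_0$ be the largest multiple of $N$ below $n$. Keep the first $n_0$ symbols of each codeword, and pad them to a vector $x_m\in\R^n$ of energy exactly $nA$. Let $\mathcal D_m\subset\R^n$ be the set of outputs on which the receiver stops by time $n_0$ and decides $m$. These sets are disjoint, and they do not depend on the padded coordinates.

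By Markov's inequality, $\Pr\{\tau\le n_0\}\ge\epsilon/(1+\epsilon)$. So eventually at least $\epsilon M/4$ messages satisfy
\[
\Pr\{x_m+g\in\mathcal D_m\}\ge\epsilon/4 .
\]
By Lemma~\ref{block}, all but at most $e^{nR'}\le\epsilon M/8$ messages satisfy $\E G_m(g)\ge-\bar E(R')-o(1)$. For these messages, Gaussian concentration gives $G_m(g)\ge-\bar E(R')-o(1)$ with probability at least $1-\epsilon/8$.

Let $f_m$ be the output density under $x_m$. Then
\[
\begin{aligned}
P_e&\ge\frac1M\sum_m\int_{\mathcal D_m}\sum_{m'\ne m}f_{m'}(y)\,dy\\
&\ge\frac1M\sum_m\E\big[\one\{x_m+g\in\mathcal D_m\}\,e^{nG_m(g)}\big]
\ \ge\ \Big(\frac\epsilon8\Big)^2e^{-n(\bar E(R')+o(1))}.
\end{aligned}
\]
Hence $E(R,L)\le(1+\epsilon)\bar E(R')$. Let $\epsilon\to0$.
\end{proof}

\section{Examples}\label{examples}
Here $L\ge4$, so both Theorem~\ref{ach} and Theorem~\ref{main} apply.

\subsection{Rates Near Capacity}
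For fixed $A$, every rate close enough to $C$ is admissible. Formula (\ref{EF}) can be written as
\begin{equation}\label{gap}
E_F(R)=A-\sqrt{A^2-A(e^{2\eta}-1)} .
\end{equation}
Expanding in $\eta$ gives (\ref{expansion}). Thus neither more rounds, nor more frequent ACK/NACK feedback, nor a different code changes the first three coefficients. It was argued informally in \cite{GNE} that, without a deadline, receiver memory cannot raise Forney's exponent. Theorem~\ref{main} proves this for all Gaussian codes, up to the stated factor.

\subsection{High Signal-to-Noise Ratio}
The constants in Theorem~\ref{main} do not depend on $A$. Fix $\eta<\eta_0$ and let $A\to\infty$. By (\ref{gap}), all limit points of $E(C-\eta,L)$ lie between $\frac12(e^{2\eta}-1)$ and this number multiplied by $1+K\eta^3\ln^6(1/\eta)$.

\subsection{The Very Noisy Channel}
When $C$ is small, (\ref{adm}) holds for all rates $21C^2\ln(1/C)\le R<C$. Uniformly over this range,
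\[
E(R,L)=E_F(R)\,\big(1+O(C^3\ln^6(1/C))\big)\qquad\text{as } C\to0 .
\]
To leading order, $E_F(R)$ is Forney's very noisy channel exponent $2\sqrt C(\sqrt C-\sqrt R)$. At a fixed ratio $R/C$, this formula is therefore optimal, and so are the next two terms of the expansion of $E_F(R)$ in powers of $C$.

\section{Conclusions}\label{conc}
Near capacity on the Gaussian channel, incremental redundancy with four rounds is optimal among all ARQ schemes, up to a relative error of order $\eta^3\ln^6(1/\eta)$. Two questions remain.

The first is whether $E(R,L)=E_F(R)$ on an interval of rates below capacity. Our largest error term comes from Step~1 of Theorem~\ref{core}, where the degree is moved slightly away from its ideal value to obtain (\ref{plateau}). We have not been able to remove this loss. The constants are also far from optimal, so the converse gives no useful numerical bound at moderate $\eta$.

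The second is the analogue for discrete channels. Lemma~\ref{block} uses the rotational invariance of Gaussian noise, and we do not have a substitute for it on the binary symmetric channel.

\end{document}
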